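\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ratio}{\mathrm{ratio}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Short Proofs for Truthful Approximations to Range Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the problem of electing one of $m$ candidates truthfully, without payments, so as to approximate the optimal social welfare. Filos-Ratsikas and Miltersen proved that a simple ordinal mechanism has approximation ratio at least $0.37m^{-3/4}$. We prove this with one averaging step and the AM--GM inequality, using no reduction to special profiles and no case distinction. The constant improves to $0.48$, and with other parameters the same inequality gives $0.41m^{-2/3}$. We also prove their negative result, that with many voters every truthful ordinal mechanism has ratio $O(m^{-2/3})$, directly from the definition of truthfulness and without Gibbard's characterization.
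\end{abstract}

\section{Introduction}

Voters $N=\{1,\dots,n\}$ are to elect one of the candidates $M=\{1,\dots,m\}$, where $m\ge3$. Voter $i$ has an injective valuation function $u_i:M\to[0,1]$ with minimum $0$ and maximum $1$. A \emph{mechanism} $J$ receives one such function from each voter, his \emph{ballot}, and returns a random candidate. It is \emph{truthful} if, whatever the other ballots are, each voter maximizes his expected valuation of the winner by reporting $u_i$. It is \emph{ordinal} if it depends only on the rankings that the ballots induce. For a profile $\bu=(u_1,\dots,u_n)$, we write social welfare as an average, and we judge $J$ by its \emph{approximation ratio}:
\[
w(j)=\frac1n\sum_{i\in N}u_i(j),\qquad
\ratio(J)=\inf_{\bu}\frac{E[w(J(\bu))]}{\max_{j\in M}w(j)}.
\]
Range voting elects a maximizer of $w$ and so has ratio $1$, but it can be manipulated.

Let $U^q$ draw a uniformly random voter and elect a uniformly random one of his $q$ highest-ranked candidates. Thus $U^1$ is \emph{random-favorite} and $U^m$ is \emph{random-candidate}. The main theorem of Filos-Ratsikas and Miltersen \cite[Theorem 3]{FM} says that, for all $n\ge2$ and $m\ge3$,
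\[
\ratio\Bigl(\tfrac34U^m+\tfrac14U^{\lfloor m^{1/2}\rfloor}\Bigr)\ge0.37\,m^{-3/4}.
\]
Our first result is a one-paragraph analysis of every mixture of $U^m$ and $U^q$. It gives $0.48m^{-3/4}$ for the mechanism above, and $0.41m^{-2/3}$ for the even mixture with $q=\lfloor m^{1/3}\rfloor$. Both bounds hold for all $n$ and all $m\ge3$.

The exponent $2/3$ cannot be improved by a truthful ordinal mechanism when there are many voters \cite[Corollary 2]{FM}. Our second result is a self-contained proof of this fact. As in \cite{FM}, it extends to mechanisms that read the numerical scores of one randomly chosen voter.

\subsection{Background, related research and discussion}

The proof of the positive result in \cite{FM} has two stages. First, discretization and an induction on ``alternation numbers'' reduce the problem to profiles with all valuations near $0$ or $1$. Then two easy cases are removed, and the remaining one is settled by counting ``friendly'' and ``generous'' voters.

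Lee \cite{Lee} proposed the parameter $q=\lfloor m^{1/3}\rfloor$ and the bound $\Omega(m^{-2/3})$. His argument adds a second reduction, to three types of voters, and a further case analysis. His preprint mixes $U^q$ with random-favorite, which does not suffice (Remark~\ref{rem-lee}). Ebadian, Kahng, Peters and Shah \cite{EKPS} state his result for the mixture with random-candidate, as we do. For a detailed proof they refer to \cite[Section 2.3]{Thesis}, which we have not consulted. They also show that the harmonic rule of Boutilier et al.\ \cite{BCHLPS}, which is truthful, has ratio $\Theta(m^{-2/3}\log^{-1/3}m)$ \cite[Theorem B.2]{EKPS}. That proof, too, starts by reducing to $0/1$ valuations.

Our starting point is that a voter's $r$th choice carries at most a $1/r$ share of his total valuation. This observation underlies the analysis of the harmonic rule in \cite{BCHLPS}, where valuations sum to one, and it plays the role of the friendly/generous dichotomy of \cite{FM}. What we add is to keep the total valuation as a variable. It then cancels against the welfare of random-candidate, and neither reductions nor cases are needed.

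The negative result of \cite{FM} rests on Gibbard's characterization of truthful ordinal mechanisms \cite{Gibbard} and on its symmetric form due to Barber\`a \cite{Barbera}. We use neither. We do borrow the shape of the bad profile from \cite{FM}: a minority shares one good candidate, which its members hide among differing others, and the majority has scattered favorites. The new step is to arrange the candidates in a cube, so that two direct comparisons of profiles replace the characterization.

\subsection{Organization of paper}

Section~\ref{sec-prel} contains definitions and one lemma, which is needed only for the negative result. Section~\ref{sec-many} proves the main theorem and then the negative result. Section~\ref{sec-conc} concludes. The results of \cite{FM} on three candidates and on unrestricted cardinal mechanisms are not treated here.

\section{Preliminaries}\label{sec-prel}

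Each $U^q$ is ordinal. It is also truthful: a ballot matters only when its voter is drawn, and then the honest ballot selects the $q$ candidates of largest total value to him. Convex combinations preserve both properties.

A mechanism is \emph{unilateral} if it depends on the ballot of one fixed voter only. It is \emph{neutral} if renaming the candidates on all ballots renames the outcome accordingly. A ballot ranks a set $X$ \emph{at the bottom} if it puts every member of $X$ below every non-member. It \emph{approves} a set $A$ if it is within $1/n$ of the indicator function of $A$ at every candidate (here $n\ge3$). For $\emptyset\ne A\subsetneq M$, any ranking with $A$ on top is induced by a ballot approving $A$.

The following is the familiar stochastic dominance property of truthful ordinal mechanisms; compare \cite{Gibbard}.

\begin{lemma}\label{lem-bottom}
Let $J$ be truthful and ordinal, and let $\emptyset\ne X\subsetneq M$. If $\bu'$ arises from $\bu$ when some voters switch to ballots that rank $X$ at the bottom, then $\Pr[J(\bu')\in X]\le\Pr[J(\bu)\in X]$.
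\end{lemma}
\begin{proof}
It is enough to treat one switching voter $i$. Let $v$ be a valuation function with the same ranking as $u_i'$. Reporting $v$ has the same effect as reporting $u'_i$, so truthfulness gives $E[v(J(\bu'))]\ge E[v(J(\bu))]$. Now let $v$ tend to the indicator function of $M\setminus X$.
\end{proof}

\section{Mechanisms and negative results for many candidates}\label{sec-many}

We begin with the positive result.

\begin{theorem}\label{thm-main}
Let $1\le q\le m$ and $0\le\lambda\le1$, and let $J=(1-\lambda)U^m+\lambda U^q$. For every $n$,
\[
\ratio(J)\ \ge\ 2\sqrt{\frac{\lambda(1-\lambda)}{mq}}-\frac{\lambda}{q(q+1)}.
\]
\end{theorem}
\begin{proof}
Fix a profile. Let $a$ maximize $w$, and let $p$ be the probability that $U^q$ elects $a$. Put $S=\sum_jw(j)$ and $\delta=\frac1{q(q+1)}$. Every voter gives some candidate the value $1$, so $S\ge1$.

A $qp$ fraction of the voters have $a$ among their top $q$, and each of them has $u_i(a)\le1$. Any other voter values at least $q+1$ candidates at $u_i(a)$ or more, so $u_i(a)\le\frac1{q+1}\sum_ju_i(j)$. Averaging over the voters and using $S\ge1$,
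\[
w(a)\ \le\ qp+\frac{S}{q+1}\ \le\ qS(p+\delta).
\]
The expected welfare of $U^m$ is $S/m$, and that of $U^q$ is at least $p\,w(a)$. Hence, by AM--GM,
\[
\frac{E[w(J(\bu))]}{w(a)}
\ \ge\ \frac{(1-\lambda)S}{m\,w(a)}+\lambda p
\ \ge\ \frac{1-\lambda}{mq(p+\delta)}+\lambda(p+\delta)-\lambda\delta
\ \ge\ 2\sqrt{\frac{\lambda(1-\lambda)}{mq}}-\lambda\delta.\qedhere
\]
\end{proof}

The proof also works for valuations with ties, broken by a fixed order. Substituting parameters gives the main theorem of \cite{FM}, with a better constant, and the optimal exponent.

\begin{corollary}\label{cor-main}
For all $n$ and all $m\ge3$,
\[
\ratio\Bigl(\tfrac34U^m+\tfrac14U^{\lfloor m^{1/2}\rfloor}\Bigr)\ge0.48\,m^{-3/4}
\qquad\text{and}\qquad
\ratio\Bigl(\tfrac12U^m+\tfrac12U^{\lfloor m^{1/3}\rfloor}\Bigr)\ge0.41\,m^{-2/3}.
\]
\end{corollary}
\begin{proof}
For $q=\lfloor m^{1/2}\rfloor$ we have $2q(q+1)\ge(q+1)^2>m$. With $\lambda=\frac14$, the bound of Theorem~\ref{thm-main} is therefore at least $\bigl(\frac{\sqrt3}2-\frac12m^{-1/4}\bigr)m^{-3/4}$, and $\frac{\sqrt3}2-\frac12\cdot3^{-1/4}>0.48$.

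For $q=\lfloor m^{1/3}\rfloor$ we have $q+1>m^{1/3}$ and $t:=m^{1/3}/q\in[1,2)$. With $\lambda=\frac12$, the bound is at least $(\sqrt t-t/2)\,m^{-2/3}\ge(\sqrt2-1)\,m^{-2/3}$.
\end{proof}

We turn to the negative result, whose proof is independent of the above.

\begin{theorem}\label{thm-neg}
For each $m$ and all sufficiently large $n$, every truthful ordinal mechanism $J$ has $\ratio(J)\le5m^{-2/3}$.
\end{theorem}
\begin{proof}
Let $k=\lfloor m^{1/3}\rfloor$. We may assume $k\ge2$, since otherwise $5m^{-2/3}>1$. Name $k^3$ of the candidates by the triples $(x,y,z)\in\Z_k^3$, and let $C_z$ be the layer of $k^2$ triples with last coordinate $z$. Give each voter $i$ a function $f_i:\Z_k\to\Z_k$, using all $k^k$ functions as evenly as possible. Fix a ballot $v_{i,z}$ that approves $\{(x,f_i(x),z):x\in\Z_k\}$, the graph of $f_i$ in layer $z$.

For each triple $a=(x,y,z)$, define a profile $\bu^a$ as follows.
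\begin{itemize}
\item Each voter with $f_i(x)=y$, called a \emph{supporter} of $a$, casts $v_{i,z}$.
\item Each other voter approves a single candidate outside $C_z$, ranks $C_z$ at the bottom, and ranks $a$ last. These single candidates are spread as evenly as possible over $M\setminus C_z$.
\end{itemize}
Up to errors that vanish as $n\to\infty$, the welfare of $a$ is $1/k$, that of any other member of $C_z$ is at most $1/k^2$, and that of any candidate outside $C_z$ is $\frac{1-1/k}{m-k^2}\le1/k^3$. Put $\alpha_a=\Pr[J(\bu^a)=a]$ and $\beta_a=\Pr[J(\bu^a)\in C_z]$. Dividing the expected welfare by that of $a$ gives
\begin{equation}\label{eq-ratio}
\ratio(J)\ \le\ \frac1{k^2}+\Bigl(\frac1k-\frac1{k^2}\Bigr)\beta_a+\Bigl(1-\frac1k\Bigr)\alpha_a+o(1),
\end{equation}
where the error term does not depend on $J$. We bound the averages of $\alpha_a$ and $\beta_a$ over $a\in\Z_k^3$.

Fix $z$, and let $\mathbf{s}$ be the profile in which each voter $i$ casts $v_{i,z}$. For $a\in C_z$, we get $\bu^a$ from $\mathbf{s}$ by letting the non-supporters switch to ballots with $a$ last. By Lemma~\ref{lem-bottom}, $\alpha_a\le\Pr[J(\mathbf{s})=a]$. These $k^2$ probabilities sum to at most $1$, so the average of $\alpha_a$ is at most $1/k^2$.

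Next fix $x,d\in\Z_k$, and let $\mathbf{t}$ be the profile in which each voter $i$ casts $v_{i,f_i(x)+d}$. For $a=(x,y,y+d)$, the supporters of $a$ cast the same ballots in $\mathbf{t}$ as in $\bu^a$, and the others switch to ballots with $C_{y+d}$ at the bottom. By Lemma~\ref{lem-bottom}, $\beta_a\le\Pr[J(\mathbf{t})\in C_{y+d}]$. As $y$ varies, these $k$ probabilities sum to at most $1$. Each triple occurs for exactly one pair $(x,d)$, so the average of $\beta_a$ is at most $1/k$.

Averaging \eqref{eq-ratio} now gives $\ratio(J)\le(3k-2)/k^3+o(1)$. Finally, $(3k-2)/k^3<5/(k+1)^2<5m^{-2/3}$, because $5k^3-(3k-2)(k+1)^2=2k^2(k-2)+k+2>0$.
\end{proof}

\begin{corollary}\label{cor-neg}
For each $m$ and all sufficiently large $n$, every convex combination $J$ of truthful ordinal mechanisms and truthful unilateral mechanisms has $\ratio(J)\le6m^{-2/3}$.
\end{corollary}
\begin{proof}
Renaming the candidates uniformly at random before running $J$, and undoing this afterwards, does not lower the ratio. So we may assume that every component of $J$ is neutral.

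Consider a unilateral component. As observed in \cite{FM}, exchanging the scores of two candidates on the decisive ballot exchanges their probabilities and affects no others. By truthfulness, the higher-ranked of the two is then at least as likely to win. Thus a set $X$ at the bottom of that ballot has probability at most $|X|/m$.

It follows that Lemma~\ref{lem-bottom} holds for $J$ with $|X|/m$ added to its right-hand side. In the proof of Theorem~\ref{thm-neg}, this adds $1/m$ to the bound on $\alpha_a$ and $k^2/m$ to the bound on $\beta_a$. The average of \eqref{eq-ratio} grows by $(k-1/k)/m<m^{-2/3}$.
\end{proof}

\begin{remark}
The bound $O(m^{-2/3})$ holds already for all $n\ge m$. For $m\ge8$, take for $k$ a prime in $(\frac12m^{1/3},m^{1/3}]$, which exists by Bertrand's postulate, and use only the $k^2$ affine functions as the $f_i$. A point of $\Z_k^2$ lies on $k$ of their graphs, and two points lie on at most one common graph. So the three kinds of candidates in $\bu^a$ are approved by at least $n/(2k)$, at most $2n/k^2$, and at most $3n/k^3$ voters, respectively. The averaging argument is unchanged. For the particular value $n=m-1+\lfloor m^{2/3}\rfloor$, this recovers \cite[Theorem 4]{FM} only up to its constant.
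\end{remark}

\begin{remark}\label{rem-lee}
In the second bound of Corollary~\ref{cor-main}, one cannot replace $U^m$ by $U^1$, as is done in \cite{Lee}. Let $m\ge8$, $q=\lfloor m^{1/3}\rfloor$ and $c=q^{-1/2}$. Split $M$ into a candidate $a$ and two sets $A,B$, each of size at least $m/3$. A $c$ fraction of the voters approve $a$ and $q$ members of $A$, with $a$ in position $q+1$. The others rank $q$ members of $B$ on top and approve only the first. Spread the approvals evenly within $A$ and within $B$, and let $n\to\infty$. Then $a$ has welfare $c$, members of $A$ have at most $3cq/m$, and members of $B$ have at most $3/m$. Any mixture of $U^1$ and $U^q$ elects from $A$ with probability $c$ and from $B$ otherwise. Its expected welfare is at most $3c^2q/m+3/m=6/m$, so its ratio is at most $6\sqrt q/m\le6m^{-5/6}$ in the limit.
\end{remark}

\section{Conclusion}\label{sec-conc}

Corollary~\ref{cor-main} and Theorem~\ref{thm-neg} show from first principles that, with many voters, the best ratio of a truthful ordinal mechanism lies between $0.41m^{-2/3}$ and $5m^{-2/3}$. What is the right constant? Can an unrestricted cardinal mechanism do asymptotically better, as asked in \cite{FM}? No characterization of such mechanisms would be needed to adapt our negative argument, since it uses ordinality only through Lemma~\ref{lem-bottom}. Is there a weaker form of that lemma, valid for all truthful mechanisms, that still gives a polynomial bound?

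\end{document}
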